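# A short proof that Kähler hyperbolicity is open under deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Wu proved that small deformations of a Kähler hyperbolic manifold are Kähler hyperbolic. Their proof rests on Deligne's semisimplicity theorem, the theorem of the fixed part, and resolution of singularities. We give a proof that uses none of these. The central step is one integration by parts on an algebraic curve, and it needs no estimate at the punctures.

## 1. Introduction

A closed form on a compact manifold is *$\tilde d$-bounded* if its lift to the universal cover has a primitive that is bounded for a lifted metric. A compact complex manifold is *Kähler hyperbolic* if it has a $\tilde d$-bounded Kähler form (Gromov [Gr]).

**Theorem 1** (Fu–Wu [FW, Theorem 1.1]). *Let $\mathcal X\to\Delta$ be a proper holomorphic submersion with connected fibres $X_t$, where $\Delta$ is a disc or polydisc centred at $0$. If $X_0$ is Kähler hyperbolic, then so is $X_t$ for all sufficiently small $t$.*

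### Previous work

Khelifati [Kh] proved Theorem 1 when $h^{2,0}(X_0)=0$. The only proof of the general case that I know is that of Fu and Wu.

The $\tilde d$-bounded classes form a subspace $V\subset H^2(X_t,\mathbb R)$ that does not depend on $t$. The difficulty is that the dimension of $V\cap H^{1,1}(X_t)$ might drop when $t\ne0$. Fu and Wu map $\Delta$ to a Hilbert scheme and resolve the singularities of that scheme. They obtain a flat projector onto $V$ from Deligne's semisimplicity theorem and split it into flat Hodge components by the theorem of the fixed part [De]. From these components they build an auxiliary local system that computes $V\cap H^{1,1}$.

### What is new

The theorem is theirs, and I keep their plan of using algebraic families to show that $\dim(V\cap H^{1,1})$ is constant. What is new is a direct proof of this constancy, given in §2. It starts from the Hodge–Riemann relations and Griffiths transversality and uses only linear algebra and Stokes' theorem. It replaces both theorems of Deligne, the mixed Hodge theory behind them, and the auxiliary local system. Since we compare fibres two at a time along a curve, we need no resolution of singularities. An elementary limit argument replaces the analytic universal property of the Hilbert scheme. No result of [FW] is used.

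The computation has two halves. Identity (3) below is a Chern–Weil type formula familiar from the work of Corlette [Co] and Simpson [Si1] on harmonic metrics. On a punctured curve, the analytic arguments known to me need growth estimates for the Hodge metric or the Higgs field [Sc, Si1, Fi]. The pointwise inequality (4) makes such estimates unnecessary. It comes from the fact that the Higgs field is a commutator with the Hodge grading. That fact is standard (compare [Si2, §4]), but I have not found this use of it in the literature.

### Results used

We use one theorem about Kähler hyperbolic manifolds, which is also used in [FW].

**(A)** A compact Kähler hyperbolic manifold has ample canonical bundle (Chen–Yang [CY, Theorem 2.11], building on [Gr]).

We also use basic Hodge theory [Vo, Chapters 6, 9, 10] and four textbook facts.

**(B)** If $L$ is a holomorphic line bundle on $\mathcal X$ and $H^i(X_0,L)=0$ for $i>0$, then every holomorphic section of $L|_{X_0}$ extends to a neighbourhood of $X_0$ (Grauert's base change theorem [BS, Chapter III]).

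**(C)** The connected projective manifolds $Z\subset\mathbb P^N$ with a given Hilbert polynomial are the points $[Z]$ of a quasi-projective scheme $\mathcal H$, open in the Hilbert scheme. It carries a smooth projective family with fibre $Z$ over $[Z]$. Let $I_d(Z)$ be the space of homogeneous polynomials of degree $d$ vanishing on $Z$. For large $d$, the map $[Z]\mapsto I_d(Z)$ embeds $\mathcal H$ in a Grassmannian [Gk].

**(D)** Any two points of an irreducible variety lie in the image of a morphism from a smooth connected algebraic curve (normalize the curve given by the lemma in [Mu, §6]).

**(E)** For a smooth family of Riemannian metrics on a compact manifold, the harmonic representative of a cohomology class depends continuously, in the uniform norm, on the parameter and the class [KS].

## 2. Flat subbundles over a curve

Let $S$ be a smooth connected algebraic curve, that is, a compact Riemann surface with $k\ge0$ points removed. Let $\mathcal Y\subset\mathbb P^N\times S$ be a smooth family of connected projective manifolds $Y_s$ of dimension $n$. The spaces $H^2(Y_s,\mathbb C)$ form a vector bundle $E$ on $S$ with the flat Gauss–Manin connection $\nabla$.

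**Proposition 2.** *If a subbundle $V\subset E$ is preserved by $\nabla$, then $\dim\bigl(V_s\cap H^{1,1}(Y_s)\bigr)$ does not depend on $s$.*

*Proof.* The case $n=1$ is trivial, so let $n\ge2$. Write $E=E^0\oplus E^1\oplus E^2$ with $E^p_s=H^{p,2-p}(Y_s)$, and let
$$D=\sum_p \mathrm{pr}_p\circ\nabla\circ\mathrm{pr}_p$$
be the diagonal part of $\nabla$. This is a connection that preserves each $E^p$. We will show that it also preserves $V$. Parallel transport for $D$ then identifies the spaces $V_s\cap E^1_s$ with one another, which proves the proposition.

**The standard setup.** Let $\ell$ be the hyperplane class. The Hermitian form
$$q(a,b)=\int a\,\bar b\,\ell^{n-2}-2\,\frac{\int a\,\ell^{n-1}\int \bar b\,\ell^{n-1}}{\int\ell^n}$$
on $E$ is flat. By the Hodge–Riemann relations, the $E^p$ are mutually orthogonal and $(-1)^pq$ is positive definite on $E^p$. (The second term of $q$ reverses the sign on the line $\mathbb C\ell$.) Give $E$ the Hodge metric $\bigoplus_p(-1)^pq|_{E^p}$.

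In a local coordinate $z=x+iy$, holomorphy of the Hodge filtration and Griffiths transversality, together with their complex conjugates, give
$$\nabla_z=D_z+\theta,\qquad \nabla_{\bar z}=D_{\bar z}+\theta',$$
where the endomorphism $\theta$ lowers $p$ by one and $\theta'$ raises $p$ by one. The Higgs field $\theta\,dz$ is independent of the coordinate.

Consider the identity $\partial_zq(a,b)=q(\nabla_za,b)+q(a,\nabla_{\bar z}b)$. For sections $a,b$ of $E^p$, it shows that $D$ is unitary. For $a$ in $E^p$ and $b$ in $E^{p-1}$, it shows that $\theta'$ is the adjoint $\theta^*$. Finally, the part of the equation $[\nabla_{\bar z},\nabla_z]=0$ that lowers $p$ by one is $[D_{\bar z},\theta]=0$. Writing $D$ also for the induced connection on $\operatorname{End}E$, we have
$$\nabla_z=D_z+\theta,\qquad \nabla_{\bar z}=D_{\bar z}+\theta^*,\qquad D_{\bar z}\theta=0.\tag{1}$$

**The derivative of the projection.** Let $P$ be the orthogonal projection onto $V$, let $P^\perp=1-P$, and let
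$$B=P^\perp\theta P+P\theta P^\perp$$
be the off-diagonal part of $\theta$ for the splitting $V\oplus V^\perp$. A section $v$ of $V$ satisfies $(DP)v=P^\perp Dv$ and $P^\perp\nabla v=0$. So (1) gives
$$(D_zP)P=-P^\perp\theta P,\qquad (D_{\bar z}P)P=-P^\perp\theta^*P.$$
Since $D$ is unitary, the adjoint of the second equation is $P(D_zP)=-P\theta P^\perp$. Adding this to the first and using $P^2=P$, we get
$$D_zP=-B,\qquad\text{and hence}\qquad D_{\bar z}P=-B^*.\tag{2}$$
It remains to show that $B=0$.

**An identity and an inequality.** Put $\tau=\operatorname{tr}(P\theta)$, so that $\tau\,dz$ is a smooth $1$-form on all of $S$. We use the norm $|A|^2=\operatorname{tr}(A^*A)$ on endomorphisms. By (1) and (2),
$$\partial_{\bar z}\tau=-\operatorname{tr}(B^*\theta)=-|B|^2.\tag{3}$$

Let $G$ be the endomorphism that acts on $E^p$ as multiplication by $p$. Its norm $C=|G|$ is a constant, determined by the Hodge numbers. Since $\theta$ lowers $p$ by one, $\theta=\theta G-G\theta$. Therefore
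$$\tau=\operatorname{tr}\bigl((P\theta-\theta P)\,G\bigr).$$
The endomorphism $P\theta-\theta P=P\theta P^\perp-P^\perp\theta P$ has the same norm as $B$. By the Cauchy–Schwarz inequality,
$$|\tau|\le C\,|B|.\tag{4}$$

**Integration by parts.** Let $\chi\ge0$ be a compactly supported Lipschitz function on $S$. Apply Stokes' theorem to $\chi^2\tau\,dz$ and use (3) and (4):
$$\int_S\chi^2|B|^2\,dx\,dy=2\int_S\chi\,(\partial_{\bar z}\chi)\,\tau\,dx\,dy\le C\int_S\chi\,|B|\,|d\chi|\,dx\,dy .$$
Here $|d\chi|^2=\chi_x^2+\chi_y^2$, and each integrand is independent of the coordinate. By Cauchy–Schwarz again,
$$\int_S\chi^2|B|^2\,dx\,dy\le C^2\int_S|d\chi|^2\,dx\,dy.\tag{5}$$

Choose disjoint closed coordinate discs $\{|z|\le1\}$ centred at the $k$ punctures. For $R>0$, take the usual logarithmic cutoff: $\chi=\max(0,\,1+R^{-1}\log|z|)$ on these discs and $\chi=1$ elsewhere. The right side of (5) equals $2\pi kC^2/R$. As $R\to\infty$, this tends to $0$ while $\chi$ increases to $1$. Hence $B=0$. By (2), $DP=0$, so $D$ preserves $V$. ∎

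## 3. Proof of Theorem 1

On a compact manifold $M$, any two Riemannian metrics are comparable, and every exact form is $\tilde d$-bounded. So whether a closed $2$-form is $\tilde d$-bounded depends only on its class. The $\tilde d$-bounded classes form a subspace $V(M)\subset H^2(M,\mathbb R)$, and diffeomorphisms respect these subspaces. For a compact Kähler manifold $X$, put
$$\rho(X)=\dim_{\mathbb R}\bigl(V(X)\cap H^{1,1}(X)\bigr)=\dim_{\mathbb C}\bigl(V(X)_{\mathbb C}\cap H^{1,1}(X)\bigr).$$
The two dimensions agree because $V(X)_{\mathbb C}$ and $H^{1,1}(X)$ are stable under conjugation. The number $\rho(X)$ depends only on the isomorphism class of $X$.

We will use the following observation twice.

> $(*)$ Let $W_t$ be subspaces of equal dimension in a fixed finite-dimensional vector space. Suppose that every limit of vectors $w_j\in W_{t_j}$ with $t_j\to0$ lies in $W_0$. Then $W_t\to W_0$ as $t\to0$.

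Indeed, the Grassmannian is compact, and any limit of a sequence $W_{t_j}$ with $t_j\to 0$ is contained in $W_0$, hence equal to it.

We shrink $\Delta$ freely. By Ehresmann's theorem, $X_t=(M,J_t)$ for a fixed manifold $M$ and a smooth family of complex structures $J_t$.

**Step 1. For small $t$, the manifolds $X_0$ and $X_t$ are fibres of one family as in §2.**

By (A), some power $L$ of $K_{\mathcal X/\Delta}$ is very ample on $X_0$ and has no higher cohomology there. Extend a basis of $H^0(X_0,L)$ by (B). This gives a smooth family of holomorphic maps $F_t\colon X_t\to\mathbb P^N$. They are embeddings for small $t$, because $F_0$ is one. By Riemann–Roch, the images $Z_t$ have the same Hilbert polynomial, so they define points of a single scheme $\mathcal H$ as in (C).

Suppose that $t_j\to0$ and that polynomials $f_j\in I_d(Z_{t_j})$ converge to $f$. Then $f$ vanishes on $Z_0$, since $F_{t_j}(m)\to F_0(m)$ for all $m\in M$. By $(*)$, $[Z_t]\to[Z_0]$ in $\mathcal H$.

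The irreducible components of $\mathcal H$ that miss $[Z_0]$ form a closed set. So for small $t$, the points $[Z_0]$ and $[Z_t]$ lie on a common component. Join them by a curve $S\to\mathcal H$ as in (D), and pull back the universal family to $S$.

**Step 2. For small $t$, $\rho(X_t)=\rho(X_0)$.**

Let $\mathcal Y\to S$ be the family from Step 1. Parallel transport for $\nabla$ is induced by diffeomorphisms between fibres. Hence the spaces $V(Y_s)_{\mathbb C}$ form a subbundle of $E$ preserved by $\nabla$. By Proposition 2, $\rho(Y_s)$ is constant.

**Step 3. Construction of the Kähler form.**

Pulling back the Fubini–Study metric by $F_t$ gives a smooth family of Kähler metrics $g_t$ on $X_t$. Let $h_t(c)$ be the $g_t$-harmonic representative of $c\in H^2(M,\mathbb R)$. The class $c$ has type $(1,1)$ on $X_t$ exactly when $h_t(c)$ is $J_t$-invariant. By (E), this is a closed condition on $(t,c)$. By Step 2 and $(*)$,
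$$V(M)\cap H^{1,1}(X_t)\longrightarrow V(M)\cap H^{1,1}(X_0)\qquad\text{as }t\to0 .$$

Let $\omega_0$ be a $\tilde d$-bounded Kähler form on $X_0$, with class $c_0$. By this convergence, there are classes $c_t\in V(M)\cap H^{1,1}(X_t)$ with $c_t\to c_0$. By the $dd^c$-lemma, $\omega_0=h_0(c_0)+dd^c_{J_0}\varphi$ for a smooth real function $\varphi$. Put
$$\omega_t=h_t(c_t)+dd^c_{J_t}\varphi .$$
This is a closed real $(1,1)$-form on $X_t$. It converges uniformly to $\omega_0$, so it is positive for small $t$. Its class $c_t$ lies in $V(M)$, so it is $\tilde d$-bounded. Thus $X_t$ is Kähler hyperbolic. ∎

## References

[BS] C. Bănică and O. Stănăşilă, *Algebraic Methods in the Global Theory of Complex Spaces*, Wiley, 1976.

[CY] B.-L. Chen and X. Yang, Compact Kähler manifolds homotopic to negatively curved Riemannian manifolds, *Math. Ann.* 370 (2018), 1477–1489.

[Co] K. Corlette, Flat $G$-bundles with canonical metrics, *J. Differential Geom.* 28 (1988), 361–382.

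[De] P. Deligne, Théorie de Hodge II, *Publ. Math. IHÉS* 40 (1971), 5–57.

[Fi] S. Filip, Semisimplicity and rigidity of the Kontsevich–Zorich cocycle, *Invent. Math.* 205 (2016), 617–670, Appendix A.

[FW] J. Fu and J. Wu, Deformations of Kähler and balanced hyperbolicity, arXiv:2609.04816.

[Gk] A. Grothendieck, Techniques de construction et théorèmes d'existence en géométrie algébrique IV: les schémas de Hilbert, *Séminaire Bourbaki*, exposé 221 (1960/61).

[Gr] M. Gromov, Kähler hyperbolicity and $L_2$-Hodge theory, *J. Differential Geom.* 33 (1991), 263–292.

[Kh] A. Khelifati, Holomorphic deformations of compact Kähler hyperbolic manifolds, arXiv:2508.07096.

[KS] K. Kodaira and D. C. Spencer, On deformations of complex analytic structures III, *Ann. of Math.* 71 (1960), 43–76.

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[Sc] W. Schmid, Variation of Hodge structure: the singularities of the period mapping, *Invent. Math.* 22 (1973), 211–319.

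[Si1] C. Simpson, Harmonic bundles on noncompact curves, *J. Amer. Math. Soc.* 3 (1990), 713–770.

[Si2] C. Simpson, Higgs bundles and local systems, *Publ. Math. IHÉS* 75 (1992), 5–95.

[Vo] C. Voisin, *Hodge Theory and Complex Algebraic Geometry I*, Cambridge University Press, 2002.
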